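# TUPLEWISE INDEPENDENT COUNTEREXAMPLES TO THE CENTRAL LIMIT THEOREM IN EVERY ISOMORPHISM CLASS OF FINITE POSITIVE ENTROPY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a positive integer. Three results are proved. (i) Every ergodic automorphism with entropy strictly between $0$ and $\log 2$ is isomorphic to a strictly stationary, $N$-tuplewise independent sequence of fair signs for which the central limit theorem fails. (ii) Every ergodic automorphism whose entropy is positive and smaller than that of a given mixing hidden Markov chain is isomorphic to a sequence with exactly the same $N$-dimensional distributions as that chain, at all lags. (iii) With an arbitrary ergodic finite-state sequence in place of the chain, the same is true up to an extension that adds no entropy. The proof of (iii) rests on a concentration inequality for cylinder intersections.

*AMS 2020 Mathematics Subject Classification.* 60G10, 37A35, 60F05.

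## 1. Introduction

Suppose $X:=(X_k,\ k\in\mathbf Z)$ and $Y:=(Y_k,\ k\in\mathbf Z)$ are strictly stationary sequences with values in the same finite set. Write
$$X\sim_N Y$$
if $(X_{k(1)},\dots,X_{k(N)})$ and $(Y_{k(1)},\dots,Y_{k(N)})$ have the same law for all integers $k(1),\dots,k(N)$, however far apart. Thus $X$ is "$N$-tuplewise independent" exactly when $X\sim_N Y$ for some i.i.d. sequence $Y$.

Such limited independence does not imply the central limit theorem (CLT). Janson [11] gave strictly stationary counterexamples for $N=2$, and Pruss [19] gave nonstationary ones for every $N$. Bradley and Pruss [6] obtained stationary ergodic ones for every $N$, and Weakley [22] made them mixing. Flaminio [8] constructed mixing $N$-tuplewise independent sequences of zero entropy. For $N=5$, Bradley [5] constructed a two-valued counterexample which is a causal function of an i.i.d. sequence, and hence is Bernoulli.

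The question behind [5] is which ergodic-theoretic properties can help to secure a CLT. The counterexamples above exclude such properties one at a time. Here it will be shown that, for finite positive entropy, no isomorphism invariant can do so. The reason is that the $N$-dimensional distributions of a sequence reveal very little about its isomorphism class.

*The first theorem, with comments.* An "automorphism" $T$ is an invertible measure-preserving transformation of a standard probability space, and $h(T)$ is its entropy. A strictly stationary sequence is "isomorphic to $T$" if the shift, acting on the law of that sequence, is isomorphic to $T$. Write $H(p)$ for the Shannon entropy of a law $p$, and put $S_n:=X_1+\dots+X_n$.

**Theorem 1.1.** *Suppose $N\ge2$, and $p$ is a probability measure on $\mathbf R$ with finite support, mean $0$ and variance $1$. Suppose $T$ is an ergodic automorphism with $0<h(T)<H(p)$. Then there is a strictly stationary sequence $X$ with these properties:*

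*(A) Each $X_k$ has law $p$.*

*(B) $X$ is $N$-tuplewise independent.*

*(C) $X$ is isomorphic to $T$.*

*(D) $\limsup_{n\to\infty}E(S_n/\sqrt n)^{2N}<1\cdot3\cdot5\cdots(2N-1)$.*

*(E) Every infinite set of positive integers has an infinite subset along which $S_n/\sqrt n$ converges in distribution to a non-normal law with mean $0$ and variance $1$.*

Since $H(p)$ can be arbitrarily large, every ergodic automorphism of finite positive entropy is covered. This includes the Bernoulli shifts and the non-Bernoulli Kolmogorov automorphisms of finite entropy. By (E) and the theorem on convergence of types, no other normalization gives a nondegenerate normal limit, even along a subsequence.

Neither entropy bound can be dropped. If $h(T)\ge H(p)$, then (A) and (C) force $X$ to be i.i.d. An irrational rotation has entropy $0$ and discrete spectrum, so it carries no nondegenerate uncorrelated sequence.

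Theorem 1.1 does not assert the causality or the trivial double tail $\sigma$-field obtained in [5]. For a general $T$, neither is compatible with (C).

*Prescribing the $N$-dimensional distributions.* Grillenberger and Krengel [10], Kieffer [13], and Alpern and Prasad [1] studied codings for which the law of one block of consecutive coordinates is prescribed. That imposes finitely many conditions when the state space is finite, whereas $\sim_N$ imposes infinitely many. They can nevertheless all be met exactly.

**Theorem 1.2.** *Suppose $Y$ is a finite-state function of a stationary, irreducible, aperiodic Markov chain with countable state space. Suppose $T$ is an ergodic automorphism with $0<h(T)<h(Y)$. Then for every $N$ there is a sequence $X\sim_N Y$ which is isomorphic to $T$.*

The last theorem assumes nothing about $Y$ beyond ergodicity.

**Theorem 1.3.** *Suppose $Y$ is an ergodic, strictly stationary, finite-state sequence, and $T$ is an ergodic automorphism with $h(T)<h(Y)$. Then for every $N$ there is an ergodic sequence $X\sim_N Y$ which has $T$ as a factor and satisfies $h(X)=h(T)$.*

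Here the passage to an extension of $T$ is unavoidable. If $Y_k$ has one coordinate that alternates with $k$, then every $X\sim_2Y$ has such a coordinate, and so is not weakly mixing. Theorems 1.1 and 1.3 together show that every ergodic automorphism of zero entropy is a factor of a zero-entropy sequence with properties (A), (B), (D) and (E). Whether Theorem 1.2 holds for every Bernoulli sequence $Y$ is not decided here.

*The method.* A name of $T$ is written into the noise that drives $Y$, and is then hidden by multiplication with an independent, tuplewise independent "scrambler" of small entropy. Multiplication by independent signs was used by Baake and Grimm [3] to vary entropy while keeping pair correlations fixed. Shannon's random coding makes the name recoverable. The Baire category method of Burton and Rothstein (see [7]) then turns approximate recovery into exact recovery. For a general $Y$ the scrambler disturbs the $N$-dimensional distributions, and Theorem 6.2 is used to repair them.

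The paper is arranged as follows:

§2. Notations and known results

§3. A Bernoulli sequence with a moment deficit

§4. Coding through a scrambler

§5. Proofs of Theorems 1.1 and 1.2

§6. An inequality for cylinder intersections

§7. Proof of Theorem 1.3

## 2. Notations and known results

**Notations 2.1.** (A) From now on, a "sequence" is strictly stationary and indexed by $\mathbf Z$. Sequences considered together are jointly stationary. The shift is $\sigma$, intervals are intervals of integers, and $X_I:=(X_i,\ i\in I)$. A sequence $X$ is a "factor" of $Z$ if $X_0$ is a.s. a Borel function of $Z$. It is "Bernoulli" if it has the law of a factor of an i.i.d. sequence. Logarithms are natural, and $h(X\mid Z):=h(X,Z)-h(Z)$.

(B) A random variable is "determined by $Z$ up to $\varepsilon$" if it equals a function of $Z$ outside an event of probability at most $\varepsilon$.

(C) The finite state space of $X$ and $Y$ is denoted by $A$. For $0<\delta\le1/2$, put
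$$\varphi(\delta):=-\delta\log\delta-(1-\delta)\log(1-\delta)+\delta\log|A|.$$
A Hamming ball of radius $\delta n$ in $A^n$ has at most $e^{n\varphi(\delta)}$ points. By Fano's inequality, $h(X\mid Z)\le\varphi(\delta)$ if $X_0$ is determined by $Z$ up to $\delta$.

(D) The laws of pairs of sequences $(V,X)$ with given finite state spaces form a compact metrizable space in the weak topology. The ergodic laws form a $G_\delta$ subset. The quantities $h(X)$, $H(V_0\mid X)$ and $H(X_0\mid V)$ are infima of continuous functions, and hence are upper semicontinuous.

The following published results will be used.

**Theorem 2.2.** *(A) (Krieger [14].) Every ergodic automorphism of finite entropy is isomorphic to a finite-state sequence.*

*(B) (Sinai [21], Ornstein [18].) Bernoulli sequences of equal entropy are isomorphic. If $V$ is ergodic and $W$ is Bernoulli with $h(W)\le h(V)$, then $V$ has a factor with the law of $W$.*

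*(C) (Friedman and Ornstein [9].) An absolutely regular finite-state sequence is Bernoulli. This applies to every finite-state function of a stationary, irreducible, aperiodic, countable-state Markov chain.*

*(D) (Austin [2, Theorem A], combined with (A).) Suppose $V$ is ergodic and finite-state, $W$ is a factor of $V$, and $\varepsilon>0$. Then $V$ has independent factors $Z$ and $B$ which together generate $V$, where $B$ is i.i.d., $Z$ is finite-state, $W$ is a factor of $Z$, and $h(Z)<h(W)+\varepsilon$.*

We also use the fact that an ergodic sequence and an independent Bernoulli sequence form an ergodic pair.

**Lemma 2.3.** *Suppose $V$ is ergodic and finite-state, $W$ is a factor with $h(W)<h(V)$, and $\ell_0\ge1$ and $\varepsilon>0$ are given. Then $V$ has independent factors $Z$ and $B$, with $Z$ finite-state and $B$ i.i.d., such that:*

*(A) $W$ is a factor of $Z$.*

*(B) $0<h(B)=h(V)-h(Z)<\varepsilon$.*

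*(C) For some $\ell\ge\ell_0$, $V_{[-\ell_0,\ell_0]}$ is determined by $Z_{[-\ell,\ell]}$ up to $\varepsilon$.*

**Proof.** By Theorem 2.2(D), split $V$ as $(Z^0,B^0)$, with $W$ a factor of $Z^0$ and $h(B^0)>0$. By Theorem 2.2(B), $B^0$ is generated by independent finite-state i.i.d. sequences $B^1,B^2,\dots$ with $h(B^j)=2^{-j}h(B^0)$. Take $Z:=(Z^0,B^1,\dots,B^j)$ and $B:=(B^{j+1},B^{j+2},\dots)$ with $j$ large. $\square$

**Construction 2.4.** (A) A "clock of length $m$" is a stationary renewal sequence whose gaps equal $m$ or $m+1$, each with probability $1/2$. It cuts $\mathbf Z$ into "blocks." Its entropy is at most $(\log2)/m$. By Theorem 2.2(C) it is Bernoulli. So is any finite-state sequence obtained by filling the blocks independently, with laws depending only on their lengths.

(B) Let $G:=\{-1,1\}^s$, a group under coordinatewise multiplication. For all $K$ and $m$ there is a law on $G^m$, of entropy at most $K\log(2m|G|)$, under which any $K$ coordinates are independent and uniform. Indeed, take a field of characteristic $2$ whose size lies between $m|G|$ and $2m|G|$. As in Joffe [12], evaluate a uniformly random polynomial of degree less than $K$ at $m$ distinct points. Then apply a homomorphism from the additive group of the field onto $G$.

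(C) Fill the blocks of a long clock with independent samples of such laws. This gives $G$-valued Bernoulli sequences of arbitrarily small entropy in which any $K$ terms are independent and uniform.

## 3. A Bernoulli sequence with a moment deficit

This section supplies the $N$-dimensional distributions needed for Theorem 1.1. It uses the parity device of [19] and [6], and the idea in [5] of leaving groups with zero sum untouched at later stages. Fix an integer $q\ge2$.

**Construction 3.1.** A "unit of level $j$" will be a set of $2^j$ integers, and each unit will lie entirely to the left of the next unit of its level. The units of level $0$ are the singletons.

Given the units of level $j$, mark each independently with probability $2^{-j-3}/q$. Divide them into runs, each run beginning at a marked unit. From the left end of each run, split off as many groups of $2q$ consecutive units as will fit. Call these groups the "cells of level $j$."

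Divide each cell into $q$ consecutive pairs. Give the pairs labels $d_1,\dots,d_q\in\{-1,1\}$, uniformly distributed subject to
$$d_1d_2\cdots d_q=-1,$$
independently for different cells. The units of level $j+1$ are the unions of the pairs labeled $+1$.

Now give each unit a sign, by three rules:

- A unit belonging to no cell gets a fresh fair sign.
- The members of a pair labeled $-1$ get signs $e$ and $-e$, where $e$ is a fresh fair sign.
- The members of a pair labeled $+1$ both get the sign of their union.

Let $\xi_i$ be the sign of the unit $\{i\}$.

Let $\rho_j$ be the mean number of units of level $j$ per site. Each run leaves fewer than $2q$ units outside its cells. Hence
$$\rho_{j+1}=(1-\varepsilon_j)\rho_j/4,\qquad 0\le\varepsilon_j\le2^{-j-2},$$
and so $4^{-j}/2\le\rho_j\le4^{-j}$. A given site lies in a unit of level $j$ with probability at most $2^{-j}$. Thus $\xi$ is well defined a.s. The cells of level $j$ have density $2\rho_{j+1}/q\ge4^{-j}/(4q)$.

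Each random choice for a unit, pair or cell can be read from variables stored at its leftmost site, with separate variables for each level. Therefore $\xi$ is a factor of an i.i.d. sequence.

**Lemma 3.2.** *The $\xi_i$ are $(2q-1)$-tuplewise independent fair signs. For $n\ge8q$,*
$$\sum_{D\subset[1,n],\ |D|=2q}E\prod_{i\in D}\xi_i\ \le\ -\Bigl(\frac n{32q}\Bigr)^q. \tag{3.2.1}$$

**Proof.** Call $D$ a "transversal" of a cell if it consists of one site from each unit of that cell. We show that for $1\le|D|\le2q$,
$$E\prod_{i\in D}\xi_i=-P(D\text{ is a transversal of some cell}). \tag{3.2.2}$$

First stop the construction at level $J$, giving fresh fair signs to the units of that level. We use downward induction on $j\le J$. Condition on all choices made below level $j$, and take a family of $r$ distinct units of level $j$, where $1\le r\le2q$. The claim is that the product of their signs has mean $0$ if $r<2q$. If $r=2q$, the claim is that its mean is minus the probability that they lie one in each unit of some cell of level in $[j,J-1]$.

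This is clear for $j=J$. For $j<J$, condition also on the cells of level $j$. If the family is a union of pairs, the product of its signs is the product of their labels. That has mean $-1$ if the family is a cell, and mean $0$ otherwise.

If the family is not a union of pairs, condition also on the labels. The product is then, up to a known sign, a nonempty product of fresh signs and signs of distinct units of level $j+1$. By induction its mean is $0$ unless it involves $2q$ units of level $j+1$. In that case the known sign is $+1$, and the induction hypothesis gives the claim. Taking $j=0$ and letting $J\to\infty$ proves (3.2.2), and with it the first assertion.

Now let $j$ be the largest integer with $8q\cdot4^j\le n$. The cells of level $j$ lie in disjoint intervals. So the expected number contained in $[1,n]$ is at least $n4^{-j}/(4q)-1\ge1$. Each has $(4^j)^q\ge(n/32q)^q$ transversals. Hence (3.2.1) follows from (3.2.2). $\square$

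## 4. Coding through a scrambler

**Notations 4.1.** "Noise" means an i.i.d. sequence $U$ whose terms are uniform on $\{-1,1\}^{\mathbf N}$. In this section $Z$ is ergodic and finite-state, $U$ is noise independent of $Z$, and $X$ is an $A$-valued factor of $(Z,U)$.

Given $s$, let $G:=\{-1,1\}^s$, and let $\bar U_i\in G$ consist of the first $s$ coordinates of $U_i$. A "$\delta$-approximation of $X$" is a shift-commuting map $\Phi$, with $\Phi(z,u)_i$ depending only on $z_{[i-w,i+w]}$ and $u_{[i-w,i+w]}$ for some $w$, such that
$$X^0:=\Phi(Z,\bar U)\quad\text{satisfies}\quad P(X^0_0\ne X_0)<\delta.$$
For every $\delta>0$ one exists, with suitable $s$ and $w$.

**Proposition 4.2.** *Suppose $\Delta:=h(X)-h(Z)>0$, $0<\eta<1/10$ and $\ell\ge1$. Then there are $\delta>0$, a $\delta$-approximation $\Phi$ of $X$, and $a>0$ with the following property.*

*Let $R$ be any $G$-valued Bernoulli sequence with $h(R)<a$ in which any $2\ell+2w+1$ consecutive terms are independent and uniform. Then there are clocks $\Sigma$ of arbitrarily large length for which, taking $Z,U,R,\Sigma$ independent, there is a $G$-valued sequence $\Theta$ as follows. The variable $\Theta_0$ is a function of $(Z,\Sigma,U_0)$, and every $A$-valued sequence $X'$ with*
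$$P\bigl(X'_0\ne\Phi(Z,\Theta R)_0\bigr)\le2\delta \tag{4.2.1}$$
*has these properties:*

*(A) The laws of $(Z,X')_{[-\ell,\ell]}$ and $(Z,X)_{[-\ell,\ell]}$ are within $\eta$ in total variation.*

*(B) $Z_{[-\ell,\ell]}$ is determined by $X'$ up to $5\eta$.*

*(C) $X'_0$ is determined by $(Z,\Sigma,R)$ up to $2\eta$.*

*(D) $h(X')\ge h(Z)+\eta\Delta/2$.*

The rest of this section is the proof.

**Step 4.3 (the constants).** Let $f$ be a finite-valued function of independent random variables indexed by integers. Let $v_f(\tau)$ be the probability that $f$ is unchanged when the variables with index greater than $\tau$ are resampled. This is the expected sum of the squares of the conditional probabilities of the values of $f$, given the variables up to $\tau$. Hence $v_f$ is nondecreasing. Also
$$|v_f(\tau)-v_g(\tau)|\le2P(f\ne g). \tag{4.3.1}$$

Apply this to $X_0$ as a function of $U$, with $Z$ fixed. Average over $Z$, and call the result $v(\tau)$. Then $v(\tau)\to1$ as $\tau\to+\infty$. As $\tau\to-\infty$, the limit is $\sum_xE\,P(X_0=x\mid Z)^2$. This is less than $1$, because $\Delta>0$ prevents $X$ from being a factor of $Z$. Fix $t$ with
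$$\gamma:=v(t)-v(t-1)>0.$$

Choose $\beta>0$ with $\beta\le\eta\gamma/15$ and $\varphi(2\beta)\le\Delta/10$. Then choose $\delta>0$ with
$$8\delta\le\gamma,\qquad 6\delta\le\beta\eta,\qquad 3\delta(2\ell+1)\le\eta,\qquad\varphi(2\delta)\le\eta\Delta/10.$$
Fix a $\delta$-approximation $\Phi$, and put
$$a:=\min\bigl\{\Delta/10,\ \beta^2/(4w+2)^2\bigr\}.$$

Regard $f=X^0_i$ as a function of $\bar U$, with $Z$ fixed. Put $b_i^+:=v_f(i+t)$ and $b_i^-:=v_f(i+t-1)$. These form stationary sequences, and they depend only on $Z_{[i-w,i+w]}$. By (4.3.1),
$$E(b_0^+-b_0^-)\ge\gamma-4\delta\ge\gamma/2. \tag{4.3.2}$$

**Step 4.4 (the code).** Fix $R$ as in the proposition. Below, $o(\cdot)$ refers to a parameter $k\to\infty$. Let $\Sigma$ be a clock of length $k+\lceil\eta k\rceil$. The first $k$ sites of each block form a "coded segment," and the other sites form a "free segment." The interior $I^\circ$ of an interval $I$ is obtained by removing $w$ sites from each end.

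For each word $z$ of length $k$ in the alphabet of $Z$, choose $c(z)\in G^k$ uniformly and independently. Define
$$\Theta_I:=c(Z_I)\ \text{ on each coded segment }I,\qquad \Theta_i:=\bar U_i\ \text{ on the free segments}.$$
Put $X^*:=\Phi(Z,\Theta R)$. For $r\in G^k$, let $x(z,r):=\Phi(z,c(z)r)$, a word of length $k-2w$.

Since $h(R)<a$ and $h(X^0)>h(X)-\Delta/5$, the Shannon–McMillan theorem gives three sets of words, each of probability $1-o(1)$:

- a set $\mathcal R$ of at most $e^{ka}$ values of $R_{[1,k]}$;
- a set $\mathcal Z$ of values of $Z_{[1,k]}$, each of probability at least $e^{-k(h(Z)+\Delta/10)}$;
- a set $\mathcal X$ of values of $X^0_{[1,k]^\circ}$, each of probability at most $e^{-k(h(X)-\Delta/5)}$.

A "candidate" is a triple $(J,z,r)$, where $J$ is an interval of length $k$, $z\in\mathcal Z$, $r\in\mathcal R$ and $x(z,r)\in\mathcal X$. Its "distance" from an $A$-valued sequence is the number of disagreements when $x(z,r)$ is placed on $J^\circ$.

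**Lemma 4.5.** *Condition on $\Sigma$, and let $I$ be a coded segment. With probability $1-o(1)$, uniformly in $\Sigma$, both of the following hold:*

*(A) $(I,Z_I,R_I)$ is a candidate.*

*(B) Every candidate $(J,z,r)$ with $|J\cap I|\ge\eta k$ and distance at most $2\beta k$ from $X^*$ has $J=I$ and $z=Z_I$.*

**Proof.** Statement (A) holds because $x(Z_I,R_I)$ has the law of $X^0_{[1,k]^\circ}$.

For (B), let $z_0:=Z_I$, and let $z_-,z_+$ be the words of $Z$ on the two neighboring coded segments. There are fewer than $2k$ intervals $J$ to consider. For each of them, $X^*_{J^\circ}$ depends on $c$ only through $c(z_0)$, $c(z_-)$ and $c(z_+)$.

*Case 1: $z\notin\{z_0,z_-,z_+\}$.* Condition on $Z,U,R$ and those three values of $c$. Fix $J$ and $r$. Let $\mathcal B$ be the set of words in $\mathcal X$ within distance $2\beta k$ of $X^*_{J^\circ}$. The word $x(z,r)$ has the conditional law of $X^0_{[1,k]^\circ}$ given $Z_{[1,k]}=z$. By the definition of $\mathcal Z$, the expected number of such $z\in\mathcal Z$ with $x(z,r)\in\mathcal B$ is therefore at most
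$$e^{k(h(Z)+\Delta/10)}\sum_{x\in\mathcal B}P\bigl(X^0_{[1,k]^\circ}=x\bigr)\le e^{k(h(Z)+\Delta/10+\varphi(2\beta)-h(X)+\Delta/5)}\le e^{-3k\Delta/5}.$$
Summing over $J$ and $r$ gives at most $2ke^{-k\Delta/2}=o(1)$.

*Case 2: $z\in\{z_0,z_-,z_+\}$ and $(J,z)\ne(I,z_0)$.* Condition on everything except $\theta:=c(z_0)$, regarded as indexed by $I$. Fix $(J,z,r)$. For $i\in I^\circ\cap J^\circ$, let $f_i(\theta):=X^*_i$, and let $g_i(\theta)$ be the letter of $x(z,r)$ placed at $i$.

Multiplying $\theta$ by a fixed word does not change the resampling probabilities. So
$$v_{f_i}(i+t)=b_i^+,\qquad v_{f_i}(i+t-1)=b_i^-.$$
If $z\ne z_0$, then $g_i$ is constant and $v_{g_i}\equiv1$. If $z=z_0$ and $J=I+j$, then
$$v_{g_i}(i-j+t)=b^+_{i-j},\qquad v_{g_i}(i-j+t-1)=b^-_{i-j}.$$
Use monotonicity and (4.3.1), with $\tau=i+t-1$ in the first two lines below and $\tau=i+t$ in the third:
$$2P(f_i\ne g_i)\ \ge\ \begin{cases}b_i^+-b_i^-&\text{if }z\ne z_0,\\ b_{i-j}^+-b_i^-&\text{if }z=z_0,\ j\ge1,\\ b_i^+-b_{i-j}^-&\text{if }z=z_0,\ j\le-1.\end{cases}$$

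By the ergodic theorem, with probability $1-o(1)$ the sums of $b_i^\pm-Eb_0^\pm$ over all subintervals of $I$ are $o(k)$. On that event, (4.3.2) shows that the expected number of $i$ with $f_i\ne g_i$ is at least
$$\eta\gamma k/4-o(k)\ge3\beta k.$$
Changing one coordinate of $\theta$ changes this number by at most $4w+2$. By the bounded differences inequality [16], the number is at most $2\beta k$ with probability at most
$$\exp\bigl(-2\beta^2k/(4w+2)^2\bigr)\le e^{-2ka}.$$
There are at most $6ke^{ka}$ triples in this case, so their total contribution is $o(1)$. $\square$

The probability in Lemma 4.5 depends on $\Sigma$ only through the lengths of the two adjacent free segments. Hence, for each $k$, we can fix a nonrandom $c$ in such a way that the lemma remains true.

**Step 4.6 (conclusion).** Let $k$ be large, and let $X'$ satisfy (4.2.1).

*Proof of (A).* By the hypothesis on $R$, the pairs $(Z,\Theta R)$ and $(Z,\bar U)$ have the same law on $[-\ell-w,\ell+w]$. So $(Z,X^*)$ and $(Z,X^0)$ have the same law on $[-\ell,\ell]$. The distance in (A) is thus at most $3\delta(2\ell+1)\le\eta$.

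*Proof of (B).* Given $X'$, pick a candidate with $0\in J$ and distance at most $\beta k$ from $X'$, if there is one. Read off $Z_{[-\ell,\ell]}$ from it. Consider three events:

- The origin lies in a coded segment $I$, at least $\eta k$ from both ends. This has probability at least $1-3\eta$.
- The conclusions of Lemma 4.5 hold for the coded segment of the block containing the origin.
- $X'$ and $X^*$ differ at no more than $\beta k$ sites of $[-k,k]$. By Markov's inequality, this fails with probability at most $6\delta/\beta\le\eta$.

When all three occur, a suitable candidate exists, and every suitable candidate has $(J,z)=(I,Z_I)$. This proves (B).

*Proof of (C).* In the interior of a coded segment, $X^*$ is a function of $(Z,\Sigma,R)$. The origin lies in such an interior with probability $1/(1+\eta)-o(1)$. Now use (4.2.1).

*Proof of (D).* Put $\eta':=\eta/(1+\eta)$. Given $(Z,\Sigma,R)$, the restrictions of $X^*$ to the interiors of the free segments are independent. Each has the conditional law of $X^0$ given $Z$. Hence
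$$h(X^*\mid Z,\Sigma)\ge\eta'h(X^0\mid Z)-o(1).$$

To bound $h(Z\mid X^*,\Sigma)$, use subadditivity over the segments. A coded segment contributes $o(k)$, by Lemma 4.5 and Fano's inequality. A free segment contributes at most $\eta k\,h(Z\mid X^0)+o(k)$. Hence
$$h(Z\mid X^*,\Sigma)\le\eta'h(Z\mid X^0)+o(1).$$
Since $Z$ and $\Sigma$ are independent,
$$h(X^*)\ge h(Z)+h(X^*\mid Z,\Sigma)-h(Z\mid X^*,\Sigma)\ge h(Z)+\eta'\bigl(h(X^0)-h(Z)\bigr)-o(1).$$
Therefore
$$h(X')\ge h(Z)+\eta'\Delta-2\varphi(2\delta)-o(1)\ge h(Z)+\eta\Delta/2.$$
Proposition 4.2 is proved. $\square$

## 5. Proofs of Theorems 1.1 and 1.2

**Definition 5.1.** An $A$-valued sequence $X$ is a "noisy image" of $W$ if
$$X_i=F\bigl(\sigma^iW,\ U_{i+\tau(\sigma^iW)}\bigr),\qquad i\in\mathbf Z, \tag{5.1.1}$$
where $U$ is noise independent of $W$, and $F$ and $\tau$ are Borel functions with $\tau$ integer-valued. Thus, given $W$, each $X_i$ uses a single noise variable.

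**Theorem 5.2.** *Suppose $V$ is ergodic and finite-state, $W$ is a factor of $V$, and $Y$ has the law of a noisy image of $W$. If $h(W)<h(V)<h(Y)$, then for every $N$ there is a sequence $X\sim_NY$ isomorphic to $V$.*

**Proof.** Let $\mathcal C$ be the set of laws of pairs $(V,X)$ satisfying these three conditions:

- $X\sim_NY$.
- $h(X)>h(V)$.
- $X$ is a noisy image, with noise independent of $V$, of some factor of $V$ whose entropy is less than $h(V)$.

By hypothesis $\mathcal C$ is nonempty. In its compact closure $\overline{\mathcal C}$, the first coordinate always has the law of $V$, and $X\sim_NY$ always holds. We show that for each $\varepsilon>0$, the open set
$$\{H(V_0\mid X)<\varepsilon,\quad H(X_0\mid V)<\varepsilon\} \tag{5.2.1}$$
is dense in $\overline{\mathcal C}$. Baire's theorem then gives a law under which each of $V$ and $X$ is a factor of the other, as required.

Take $(V,X)$ in $\mathcal C$, an integer $\ell_0\ge1$, and a small $\eta>0$. By Lemma 2.3, choose $Z$, $B$ and $\ell\ge\ell_0$ such that $X$ is a noisy image of $Z$, the word $V_{[-\ell_0,\ell_0]}$ is determined by $Z_{[-\ell,\ell]}$ up to $\eta$, and
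$$0<h(B)=h(V)-h(Z)<\eta\bigl(h(X)-h(V)\bigr)/2. \tag{5.2.2}$$

Apply Proposition 4.2, and put $K:=\max\{N,\ 2\ell+2w+1\}$. Take a $K$-tuplewise independent $R$ from Construction 2.4(C), and then take $\Sigma$ and $\Theta$. Arrange that
$$h(R)<a,\qquad h(R)+h(\Sigma)<h(B).$$
By Theorem 2.2(B), the independent pair $(R,\Sigma)$ can be realized as a factor of $B$. Then $Z,U,R,\Sigma$ are independent, and $W':=(Z,\Sigma,R)$ is a factor of $V$ with $h(W')<h(V)$.

Let $U'_i$ be $U_i$ with its first $s$ coordinates replaced by $\Theta_iR_i$. Define $X'$ from $(Z,U')$ by the formula (5.1.1) that defines $X$ from $(Z,U)$. Given $Z$, any $K$ of the $U'_i$ are independent and uniform. Hence $X'\sim_NX$. Also
$$P\bigl(X'_0\ne\Phi(Z,\Theta R)_0\bigr)=P(X_0\ne X^0_0)<\delta,$$
because, given $Z$, this event involves at most $2w+2\le K$ noise variables. So Proposition 4.2(A)–(D) apply to $X'$.

Each $U'_i$ is a function of $\sigma^iW'$ and $U_i$. Thus $X'$ is a noisy image of $W'$, with noise $U$. By (D) and (5.2.2), $h(X')>h(V)$. Hence the law of $(V,X')$ belongs to $\mathcal C$.

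By (A), that law is within $3\eta$ of the law of $(V,X)$ on $[-\ell_0,\ell_0]$. By (B), $V_0$ is determined by $X'$ up to $6\eta$. By (C), $X'_0$ is determined by $V$ up to $2\eta$. Since $\ell_0$ and $\eta$ are arbitrary, Fano's inequality shows that (5.2.1) is dense. $\square$

**Proof of Theorem 1.1.** Let $V$ be a finite-state sequence isomorphic to $T$, and let $\xi$ be as in Section 3 with $q=N$. Fix two atoms $x_-<x_+$ of $p$. For small $\lambda>0$, write
$$p=\lambda(\delta_{x_-}+\delta_{x_+})/2+(1-\lambda)p',$$
where $p'$ is a probability measure.

Let $M$ be an i.i.d. $\{0,1\}$-valued sequence, independent of $\xi$, with $P(M_0=1)=\lambda$. Put $W_i:=M_i\xi_i$. Let $Y_i:=x_\pm$ when $W_i=\pm1$, and draw $Y_i$ independently from $p'$ when $W_i=0$.

Then $W$ is Bernoulli and $Y$ is a noisy image of $W$. As $\lambda\to0$,
$$h(W)\le H(W_0)\to0,\qquad h(Y)\ge(1-\lambda)H(p')\to H(p).$$
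Fix $\lambda$ with $h(W)<h(T)<h(Y)$. By Theorem 2.2(B), $W$ can be realized as a factor of $V$. Theorem 5.2 gives a sequence $X\sim_{2N}Y$ isomorphic to $T$. This is (C).

Given $\xi$, the $Y_i$ are independent, and the law of $Y_i$ depends only on $\xi_i$. Thus Lemma 3.2 gives (A) and $(2N-1)$-tuplewise independence, and hence (B). Moreover $E(Y_i\mid\xi)=c\,\xi_i$, where $c:=\lambda(x_+-x_-)/2$.

Let $\tilde S_n$ be a sum of $n$ independent variables with law $p$. The expansions of $ES_n^{2N}$ and $E\tilde S_n^{2N}$ differ only in the terms with $2N$ distinct indices. By (3.2.1), for large $n$,
$$ES_n^{2N}\le E\tilde S_n^{2N}-(2N)!\,c^{2N}(n/32N)^N.$$
The moments of $\tilde S_n/\sqrt n$ converge to the normal moments, so (D) follows.

The laws of $S_n/\sqrt n$ are tight, and by (D) the squares of these variables are uniformly integrable. Every subsequential limit therefore has mean $0$ and variance $1$. By (D) and Fatou's lemma, its moment of order $2N$ is smaller than that of the standard normal law. This proves (E). $\square$

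**Proof of Theorem 1.2.** Fix a state of the underlying chain. Mark each visit to it independently with probability $\lambda$, and let $W_i$ indicate a marked visit at time $i$. By Theorem 2.2(C), $W$ is Bernoulli. For small $\lambda$ we have $h(W)<h(T)$, so $W$ can be realized as a factor of $T$.

Given $W$, the excursions between consecutive marked visits are independent, with laws depending only on their lengths. Each can be generated from the noise variable at its first site. Thus $Y$ has the law of a noisy image of $W$, and Theorem 5.2 applies. $\square$

## 6. An inequality for cylinder intersections

In Section 5, each $X_i$ used one noise variable. In general it may depend on infinitely many, and then tuplewise independence of the scrambler is not enough. This section supplies a replacement.

**Definition 6.1.** Fix integers $m>N\ge1$, and let $\mu$ be the uniform law on $\{-1,1\}^m$. Regard the points of $(\{-1,1\}^m)^n$ as arrays with $n$ rows and $m$ columns. An "$N$-cylinder intersection" is a set $\mathcal S$ of arrays defined by a family of conditions, each involving at most $N$ columns. Let $\operatorname{dist}(x,\mathcal S)$ be the least number of rows of $x$ that must be changed to obtain a member of $\mathcal S$.

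**Theorem 6.2.** *For every $\delta\in(0,1)$ there is a constant $C=C(m,\delta)$ with the following property. Let $\pi$ be a law on $\{-1,1\}^m$ under which any $N$ coordinates are independent fair signs. Then for every $n$ and every nonempty $N$-cylinder intersection $\mathcal S$,*
$$\int\operatorname{dist}(x,\mathcal S)\,\pi^n(dx)\le\delta n+C\sqrt{n\log\bigl(1/\mu^n(\mathcal S)\bigr)}.$$

For $\pi=\mu$, this is the blowing-up inequality [15], which holds for all sets. The point here is that $\pi$ may have far smaller entropy than $\mu$. The main step is the next lemma. It is a reverse hypercontractive estimate (compare [17]), and its proof uses the discrepancy bound of Babai, Nisan and Szegedy [4]. Write $\chi_D(x):=\prod_{j\in D}x_j$.

**Lemma 6.3.** *There are $\kappa_0=\kappa_0(m)>0$ and an absolute constant $C_0\ge1$ with the following property. Suppose $0<\lambda<1$, and $\nu\ge\lambda\mu$ is a law on $\{-1,1\}^m$. Suppose $D\subset[1,m]$, $|D|>N$, $|\kappa|\le\lambda\kappa_0$, and $\mathcal S$ is an $N$-cylinder intersection. Then for some $t\in[1/4,1]$,*
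$$(\nu+t\kappa\chi_D\mu)^n(\mathcal S)\ge\nu^n(\mathcal S)^{C_0}.$$

**Proof.** By the two-constants theorem [20, Section 4.3], there is an absolute $\omega\in(0,1)$ such that every polynomial $\Pi$ satisfies
$$|\Pi(0)|\le\Bigl(\max_{[1/2,\,3/4]}|\Pi|\Bigr)^{\omega}\Bigl(\max_{|\zeta|\le1}|\Pi(\zeta)|\Bigr)^{1-\omega}. \tag{6.3.1}$$
Here $\omega$ is the harmonic measure at $0$ of the slit, in the unit disk slit along the real segment $[1/2,3/4]$. Put $\gamma:=\omega/100$ and $C_0:=2/\omega$.

*A function with small box norm.* For a real function $\psi$ on a finite product $Q^D$, define
$$\|\psi\|^{2^{|D|}}:=E\prod_{e\in\{0,1\}^D}\psi\bigl((z_j^{e_j})_{j\in D}\bigr),$$
where all the $z_j^0,z_j^1$ are independent and uniform. This quantity is multiplicative under tensor products. One application of the Cauchy–Schwarz inequality for each coordinate gives
$$\Bigl|E\,\psi\prod_{j\in D}f_j\Bigr|\le\|\psi\| \tag{6.3.2}$$
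whenever $|f_j|\le1$ and $f_j$ does not depend on coordinate $j$.

Take $Q:=\{0,1\}^{L+1}$, fix $j_0\in D$, and put
$$\psi(z):=(-1)^{\,z_{j_0,0}+\sum_{l=1}^L\prod_{j\in D}z_{j,l}}.$$
Then $E\psi=0$. Since $|D|\ge2$, the term $z_{j_0,0}$ cancels in the definition of the norm, and
$$\|\psi\|^{2^{|D|}}=E(-1)^{\sum_l\prod_j(z^0_{j,l}+z^1_{j,l})}=(1-2^{1-|D|})^L.$$
Choose $L=L(m)$ so that $\|\psi\|\le\gamma$ for every such $D$. Put $\kappa_0:=|Q|^{-m}$.

*A random map.* We construct a random map $g:Q^D\to\{-1,1\}^m$. Its $j$th coordinate will be a function $g_j(z_j)$ if $j\in D$, and a constant if $j\notin D$. It will satisfy, for every $z$,
$$g(z)\ \text{ has law }\ \nu+\kappa\psi(z)\chi_D\mu. \tag{6.3.3}$$

With probability $1-\lambda$, let $g$ be a constant drawn from $(\nu-\lambda\mu)/(1-\lambda)$. With probability $\lambda$, draw $g$ from the law whose density, relative to the uniform law on maps of the stated form, is
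$$1+\frac\kappa\lambda\sum_{y\in Q^D}\psi(y)\prod_{j\in D}g_j(y_j).$$
This density is nonnegative, by the choice of $\kappa_0$. Under the uniform law, the terms with $y\ne z$ have conditional mean $0$ given $g(z)$. So (6.3.3) holds.

*A polynomial.* For $-1\le t\le1$, put $F(t):=(\nu+t\kappa\chi_D\mu)^n(\mathcal S)$. For $\mathbf z=(z(1),\dots,z(M))\in(Q^D)^M$, let $\bar\psi$ be the average of the values $\psi(z(i))$.

Form an array by choosing its $n$ rows independently, each as $g(z(i))$ with a fresh map $g$ and a uniform index $i$. By (6.3.3), it belongs to $\mathcal S$ with probability $F(\bar\psi)$. Each condition defining $\mathcal S$ ignores some column $j\in D$. So, once the maps and indices are fixed, membership in $\mathcal S$ is expressed by a product $\prod_{j\in D}f_j$, where $f_j$ is an indicator not depending on $(z(1)_j,\dots,z(M)_j)$.

Thus $F(\bar\psi)$ is an average of such products, and so is $F(\bar\psi)^r$ for every integer $r\ge1$. For uniform $\mathbf z$, (6.3.2) gives
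$$\Bigl|E\,F(\bar\psi)^r\prod_{i\in I}\psi(z(i))\Bigr|\le\gamma^{|I|},\qquad I\subset[1,M].$$
Consequently, the polynomial
$$\Pi(\zeta):=E\,F(\bar\psi)^r\prod_{i=1}^M\bigl(1+\zeta\psi(z(i))\bigr)$$
satisfies $|\Pi(\zeta)|\le e^{\gamma M}$ for $|\zeta|\le1$.

Let $F_*:=\max_{1/4\le t\le1}F(t)$. For real $\zeta\in[1/2,3/4]$, the product in the definition of $\Pi$ is a probability density. Under it, the $\psi(z(i))$ are independent signs with mean $\zeta$. By Hoeffding's inequality,
$$0\le\Pi(\zeta)\le F_*^r+e^{-M/32}.$$
For even $M$, we also have $\Pi(0)\ge F(0)^rP(\bar\psi=0)\ge F(0)^r/(M+1)$. So (6.3.1) yields
$$F(0)^r/(M+1)\le\bigl(F_*^r+e^{-M/32}\bigr)^\omega e^{\gamma M}. \tag{6.3.4}$$

If $F(0)$ is $0$ or $1$, then $\mathcal S$ is empty or is the whole space, and the lemma is trivial. Otherwise write $F(0)=e^{-\alpha}$ and $F_*=e^{-\alpha_*}$. In (6.3.4), take $r:=\lfloor\gamma M/\alpha\rfloor$, take logarithms, divide by $M$, and let $M\to\infty$. The result is
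$$\min\{\gamma\alpha_*/\alpha,\ 1/32\}\le2\gamma/\omega=1/50.$$
The minimum cannot be $1/32$. Hence $\alpha_*\le C_0\alpha$. $\square$

**Proof of Theorem 6.2.** Put $\lambda:=\delta/4$. The law $(1-2\lambda)\pi+2\lambda\mu$ has density
$$1+\sum_{|D|>N}c_D\chi_D\ \ge\ 2\lambda$$
relative to $\mu$, where $|c_D|\le1$. Choose an integer $K$ such that $\kappa:=4/K$ satisfies $2^m\kappa\le\lambda$ and $\kappa\le\lambda\kappa_0$.

Start from $\mu$, and alter the coefficients of its density in $K$ rounds. In round $k$, consider in turn each $D$ with $c_D\ne0$. Suppose the current coefficient of $\chi_D$ has not reached $kc_D/K$. It then falls short by at most $\kappa/4$. Apply Lemma 6.3, with $\pm\kappa$, to move it in the direction of $c_D$ by an amount between $\kappa/4$ and $\kappa$. Afterward it has reached $kc_D/K$, and has passed it by at most $\kappa$.

Throughout round $k$, the density is within $2^m\kappa\le\lambda$ of $1+(k/K)\sum c_D\chi_D$. So it stays at least $\lambda$, and each use of the lemma is justified. After at most $2^mK$ uses, we obtain a law $\nu$, within $\delta$ of $\pi$ in total variation, such that
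$$\nu^n(\mathcal S)\ge\mu^n(\mathcal S)^{C_1},\qquad C_1:=C_0^{2^mK}.$$

The function $\operatorname{dist}(\cdot,\mathcal S)$ vanishes on $\mathcal S$, and changes by at most $1$ when one row changes. By the bounded differences inequality, its $\nu^n$-mean is at most $\sqrt{(n/2)\log(1/\nu^n(\mathcal S))}$. Coupling $\nu^n$ with $\pi^n$ row by row changes that mean by at most $\delta n$. $\square$

## 7. Proof of Theorem 1.3

**Lemma 7.1.** *Let $Z,U,X$ be as in Notations 4.1, and let $\Phi$ be a $\delta$-approximation of $X$. Given $N$, $K$ and $a>0$, there is a $G$-valued Bernoulli sequence $R$ with these properties:*

*(A) $h(R)<a$, and any $K$ consecutive terms of $R$ are independent and uniform.*

*(B) Suppose $\Theta$ is a $G$-valued sequence and $R$ is independent of $(Z,\Theta)$. Then, on an extended probability space, there is a sequence $X'\sim_NX$ with*
$$P\bigl(X'_0\ne\Phi(Z,\Theta R)_0\bigr)<2\delta.$$

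**Proof.** *The constants.* By Construction 2.4(B), choose $m>N$ and a law $\pi$ as in Theorem 6.2, with $sH(\pi)/m<a/2$. Put
$$\rho:=\frac{\delta}{3ms(2w+1)},\qquad C:=C(m,\rho/2).$$
Choose $0<\varepsilon<\min\{\delta/3,\,1/6\}$ with $C\sqrt{\varphi(3\varepsilon)}\le\rho/2$.

Let $\hat U$ consist of the coordinates of $U$ omitted from $\bar U$. By martingale convergence, for some $w'\ge w$ there is an $A$-valued factor $\Psi(Z,\hat U,\bar U)$ with two properties. Its $i$th term depends on $\bar U$ only through $\bar U_{[i-w',i+w']}$. Its $0$th term differs from $X_0$ with probability less than $\varepsilon$.

*The scrambler.* Take a clock of length $mL$, where $L\ge K$. Cut each block into $m$ consecutive runs of length $L$, and color the runs $1,\dots,m$. If the block has an extra site, give it color $m$. Let $\Lambda_i$ be the color of site $i$.

For each block, each $j\le L$ and each of the $s$ coordinates of $G$, place an independent sample of $\pi$ on the $j$th sites of the $m$ runs. Put independent fair signs on the extra sites. This defines $R$.

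Any $L$ consecutive sites use different samples, so their values are independent and uniform. Also
$$h(R)\le sH(\pi)/m+(s+1)(\log2)/(mL).$$
Call a site $i$ "inner" if all of $[i-w',i+w']$ has one color. Fix $L$ so large that (A) holds and $P(0\text{ is not inner})<\varepsilon$.

*The sets of acceptable words.* To prove (B), take $(Z,\Theta)$, $(\Lambda,R)$ and a fresh copy of $U$ to be independent. Construct $X$ from $Z$ and this copy. Identify $A$ with a cyclic group. Fix an integer $M$, and let $n\to\infty$.

For $b\in G^{[1,n]}$, define a word $y(b)\in A^{[1,n]}$. At inner sites $i\in(w',n-w']$, put $y(b)_i:=\Psi(Z,\hat U,b)_i$. At all other sites put $y(b)_i:=0$. Then $y(b)_i$ depends only on the entries of $b$ that have color $\Lambda_i$.

For $d\in A^{[1,n]}$, let $\mathcal S_d$ be the set of $b$ for which $x:=y(b)+d$ satisfies the following conditions.

(i) Take any times $0\le t_1<\dots<t_N\le M$, letters $a_1,\dots,a_N$ and colors $c_1,\dots,c_N$. Count the $i\in[1,n-M]$ for which $(x_{i+t_l},\Lambda_{i+t_l})=(a_l,c_l)$ for all $l$. This count is within $n/M$ of
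$$n\,P\bigl((X_{t_l},\Lambda_{t_l})=(a_l,c_l)\text{ for all }l\bigr).$$

(ii) For each color $c$, at most $\delta nP(\Lambda_0=c)$ inner sites $i\in(w',n-w']$ of color $c$ have $x_i\ne\Phi(Z,b)_i$.

The sets $\mathcal S_d$ are determined by $(Z,\hat U,\Lambda)$. Each of their defining conditions involves the entries of $b$ of at most $N$ colors.

The triple $(Z,U,\Lambda)$ is ergodic. So with probability tending to $1$, the word $d:=X_{[1,n]}-y(\bar U_{[1,n]})$ has at most $3\varepsilon n$ nonzero entries, and $\bar U_{[1,n]}\in\mathcal S_d$. There are at most $e^{n\varphi(3\varepsilon)}$ words with so few nonzero entries. Also $\bar U_{[1,n]}$ is uniform and independent of $(Z,\hat U,\Lambda)$.

It follows that, with probability tending to $1$, we can choose $d$ as a function of $(Z,\hat U,\Lambda)$ such that $\mathcal S_d$ has uniform measure at least $\frac12e^{-n\varphi(3\varepsilon)}$.

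*The repair.* Condition on $(Z,\hat U,\Lambda,\Theta)$, and suppose such a $d$ has been chosen. Arrange the $sn$ signs of $R_{[1,n]}$ in an array. The signs from one sample of $\pi$ share a row, each sign at an extra site has its own row, and color $c$ goes in column $c$. Complete the rows with dummy entries, and add dummy rows, to obtain $sn$ independent rows with law $\pi$.

In these coordinates, the set $\{r:\Theta_{[1,n]}r\in\mathcal S_d\}$ is an $N$-cylinder intersection. It has the same uniform measure as $\mathcal S_d$. By Theorem 6.2, the array can be moved into this set by changing, on average, at most $\rho sn+o(n)$ rows.

Let $b'\in\mathcal S_d$ be the word so obtained from $(\Theta R)_{[1,n]}$, and put $x':=y(b')+d$. On the exceptional event where no $d$ was chosen, define $x'$ arbitrarily.

Changing a row changes at most $m(2w+1)$ letters of the output of $\Phi$. By (ii), the expected number of $i\in[1,n]$ with $x'_i\ne\Phi(Z,\Theta R)_i$ is therefore at most
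$$\bigl(\delta+\varepsilon+m(2w+1)\rho s\bigr)n+o(n)\le\tfrac53\delta n+o(n).$$

Extend $x'$ arbitrarily to $\mathbf Z$, and shift $(Z,\Theta,R,x')$ by a uniformly random element of $[1,n]$. Take a weak limit point as $n\to\infty$. It is stationary, it preserves the law of $(Z,\Theta,R)$, and its probability of disagreement at the origin is at most $5\delta/3$.

Summing (i) over the colors shows that the $N$-point probabilities of the last coordinate, for times in $[0,M]$, are within $m^N/M$ of those of $X$. A further weak limit point as $M\to\infty$ gives $X'$. $\square$

**Proof of Theorem 1.3.** Let $V$ be a finite-state sequence isomorphic to $T$. Let $\mathcal C$ be the set of ergodic laws of pairs $(V,X)$ with $X\sim_NY$ and $h(X)>h(V)$. It contains almost every ergodic component of the independent coupling of $V$ and $Y$, so it is nonempty.

We show that for each $\varepsilon>0$, the open set
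$$\{H(V_0\mid X)<\varepsilon,\quad h(X)<h(V)+\varepsilon\} \tag{7.2}$$
is dense in $\overline{\mathcal C}$. The ergodic laws form a dense $G_\delta$ subset of $\overline{\mathcal C}$. Baire's theorem will then give an ergodic $X\sim_NY$ which has $V$ as a factor and satisfies $h(X)=h(V)$.

Take $(V,X)$ in $\mathcal C$, an integer $\ell\ge1$, and a small $\eta>0$. Apply Theorem 2.2(D) to the pair $(V,X)$ and its factor $V$. We obtain $Z$ and $B$, where $Z$ may be assumed to have $V$ as a coordinate, and
$$h(Z)<\min\{h(X),\ h(V)+\eta\}.$$
Represent $B$ as a coordinatewise function of noise $U$ independent of $Z$. Then $X$ is a factor of $(Z,U)$.

Proposition 4.2 provides $\delta$, $\Phi$ and $a$. Apply Lemma 7.1 with $2N$ in place of $N$, with $K:=2\ell+2w+1$, and with $\min\{a,\eta\}$ in place of $a$. For the resulting $R$, take $\Sigma$ and $\Theta$ from Proposition 4.2, with $h(\Sigma)<\eta$. Lemma 7.1(B) gives a sequence $X'\sim_{2N}X$ satisfying (4.2.1). Take it to be conditionally independent of $(U,\Sigma)$ given $(Z,\Theta,R)$.

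It remains to make the joint law ergodic. Let $f$ be the indicator of an event involving $N$ coordinates. The mean and variance of $n^{-1}\sum_{i=1}^nf(\sigma^iX')$ depend only on the $2N$-dimensional distributions. So they are the same as for the ergodic sequence $X$, and the variance tends to $0$. There are countably many such $f$. Hence $X'\sim_NX$ in almost every ergodic component of the joint law.

Almost every component also preserves the law of $(Z,U,R,\Sigma)$, which is ergodic. Choose a component with both properties in which (4.2.1) still holds.

By Proposition 4.2(D), $h(X')>h(Z)\ge h(V)$. So the law of $(V,X')$ belongs to $\mathcal C$. By (A), it is within $\eta$ of the law of $(V,X)$ on $[-\ell,\ell]$. By (B), $V_0$ is determined by $X'$ up to $5\eta$. By (C),
$$h(X')\le h(Z,\Sigma,R)+\varphi(2\eta)\le h(V)+3\eta+\varphi(2\eta).$$
Since $\ell$ and $\eta$ are arbitrary, the set (7.2) is dense. This proves Theorem 1.3. $\square$
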